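\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Coboundary expansion of random subcomplexes]{Coboundary expansion of the random subcomplex process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add the $(k+1)$-faces of a simplicial complex $X$ to its $k$-skeleton in random order. We show that if $X$ has large coboundary expansion then, with high probability, at every density $p$ and over every abelian group, the expansion of the random complex is at least the smaller of its minimum degree and $(1-\epsilon)p$ times the expansion of $X$. This sharpens a theorem of Dotterrer and Kahle, extends the hitting time theorem for integer homology from the simplex to general hosts, and confirms a prediction of Benjamini, Haber, Krivelevich, and Lubetzky about random graphs.
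\end{abstract}

\maketitle

\section{Introduction}

Coboundary expansion measures how far a complex is from having cohomology. It arose in the work of Linial, Meshulam, and Wallach on random complexes \cite{LM, MW}, and in Gromov's work on topological overlap \cite{Gr}.

Dotterrer and Kahle \cite{DK} proved that it is inherited by random subcomplexes. Suppose that $X$ has $N$ faces of dimension $k$ and expansion $h$ over $\Z_2$, and keep each $(k+1)$-face with probability $p$. Their theorem says that the resulting complex $Y_p$ has expansion at least $(1-\epsilon)ph$ once $p$ exceeds about $2\log N/(\epsilon^2h)$. For the simplex this misses the threshold for vanishing of cohomology by a constant factor, and for other hosts it can miss by a power of $N$. The proof does not apply to infinite coefficient groups.

Sharper results have been proved for particular hosts. In the simplex, integer homology vanishes at the moment that the last $k$-face is covered \cite{LP, NP}. In the complete graph, the Cheeger constant equals the minimum degree as long as that degree is $o(\log n)$ \cite{BHKL}.

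We show that these are instances of one inequality. If $X$ is a large simplicial complex whose expansion exceeds a constant depending only on $k$ and $\epsilon$, then under a mild condition on the degrees, with high probability
$$h^k(Y_p;A)\ \ge\ \min\bigl\{\delta_k(Y_p),\ (1-\epsilon)\,p\,h^k(X;A)\bigr\}.$$
Here $\delta_k$ is the minimum degree of a $k$-face. The inequality holds for all $p$ and all abelian groups $A$ at once, and the degree condition is automatic when $h^k(X;A)\to\infty$. Neither term on the right can be improved. For hosts of small expansion the inequality is false, and there we improve the Dotterrer--Kahle threshold to one that is optimal up to a constant.

\medskip

Section \ref{CE} fixes notation. Section \ref{RC} describes the random model and earlier work, and collects some probabilistic estimates. Section \ref{MR} contains the main theorem and its proof. In Section \ref{EX} we apply it to the examples of \cite{DK} and show that its hypothesis on expansion is needed. The last section discusses general cell complexes and open questions.

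\section{Coboundary expansion}\label{CE}

Fix $k\ge0$ and put $r=k+2$. Let $X$ be a finite simplicial complex. We write $F$ for its set of $k$-faces, $E$ for its set of $(k+1)$-faces, and $N=|F|\ge1$. If $\sigma\in F$ lies in $\tau\in E$, we call $\sigma$ a \emph{facet} of $\tau$ and $\tau$ a \emph{coface} of $\sigma$. Each $\tau$ has $r$ facets, and two $k$-faces have at most one common coface.

The number of cofaces of $\sigma$ is $\deg\sigma$, and $\vol U=\sum_{\sigma\in U}\deg\sigma$ for $U\subseteq F$. The minimum and maximum degrees are $\delta_k(X)$ and $D_k(X)$. We always assume that $\delta=\delta_k(X)\ge1$.

Orient the faces, and let $A$ be a nonzero abelian group. The coboundary of $\beta\in C^k(X;A)$ is $d\beta(\tau)=\sum_{\sigma}[\tau:\sigma]\beta(\sigma)$, where the incidence numbers of the facets are $\pm1$. We use the reduced cochain complex throughout. Put $\|\beta\|=|\supp\beta|$ and $\|[\beta]\|=\min_\alpha\|\beta+d\alpha\|$, and call $\beta$ \emph{minimal} if these are equal.

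\begin{defn}
The \emph{$k$th coboundary expansion} of $X$ over $A$ is
$$h^k(X;A)=\min\bigl\{\|d\beta\|/\|[\beta]\| \,:\, \|[\beta]\|>0\bigr\}.$$
\end{defn}

It is positive exactly when $\widetilde H^k(X;A)=0$. For a subcomplex $Y$ containing the $k$-skeleton of $X$, we write $\deg_Y\sigma$ and $\|d\beta\|_Y$ for the quantities computed in $Y$. The norm $\|[\beta]\|$ is the same in $X$ and $Y$. A cochain supported on a single face is not a coboundary, so
\begin{equation}\label{upper}
h^k(Y;A)\le\delta_k(Y).
\end{equation}

\begin{lem}\label{degree}
If $h=h^k(X;A)>0$, $\beta$ is minimal, and $\sigma\in\supp\beta$, then $\deg\sigma\le(1+1/h)\|d\beta\|$.
\end{lem}

\begin{proof}
Each coface of $\sigma$ outside $\supp d\beta$ contains a second face of $\supp\beta$, and these faces are distinct. Hence $\deg\sigma\le\|d\beta\|+\|\beta\|$.
\end{proof}

The next notion is a weak form of the local minimality used in \cite{KKL}.

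\begin{defn}
Let $0<\theta\le1/4$. A face $\sigma$ is \emph{correctable} for $\beta$ if there is $a\ne0$ such that $[\tau:\sigma]\,d\beta(\tau)=a$ for at least $(1-\theta)\deg\sigma$ cofaces $\tau$. The cochain $\beta$ is \emph{$\theta$-stable} if no face is correctable.
\end{defn}

Subtracting $a$ from the value at a correctable face lowers $\|d\beta\|$ by at least $(1-2\theta)\deg\sigma$. Repeating this until it is no longer possible gives the following.

\begin{lem}\label{greedy}
For every $\beta$ there are a $\theta$-stable $\beta'$ and a set $U\supseteq\supp(\beta-\beta')$ with $\|d\beta'\|+(1-2\theta)\vol U\le\|d\beta\|$. \qed
\end{lem}

\section{Random complexes}\label{RC}

\begin{defn}
Give each $\tau\in E$ an independent exponential arrival time of mean $1$. Let $Y(t)$ consist of the $k$-skeleton of $X$ and the faces that have arrived by time $t$. We write $Y_p=Y(t)$ for $p=1-e^{-t}$, and call $(Y_p)_{0\le p\le1}$ the \emph{random subcomplex process} of $X$.
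\end{defn}

Thus $Y_p$ contains each $(k+1)$-face independently with probability $p$. We consider sequences $X=X_n$, and a.a.s.\ means with probability tending to $1$. Our starting point is the main result of \cite{DK}.

\begin{thm}[Dotterrer--Kahle]\label{DKthm}
Let $X_n$ be polyhedral complexes with $h=h^k(X_n;\Z_2)\gg\log N$, and let $\omega\to\infty$. If $p\ge(2\log N+\omega)/(\epsilon^2h)$, then a.a.s.\ $h^k(Y_p;\Z_2)\ge(1-\epsilon)ph$.
\end{thm}

When $X$ is a simplex, $Y_p$ is the Linial--Meshulam complex. The threshold for vanishing of its cohomology over a fixed finite group is $(k+1)\log n/n$ \cite{LM, MW}, and hitting time theorems over $\Z_2$ appear in \cite{KP, CDKS}. Over $\Z$, Hoffman, Kahle, and Paquette \cite{HKP} found the order of the threshold. The hitting time was found by {\L}uczak and Peled \cite{LP} for $k=1$, and by Newman and Paquette \cite{NP} in general. Fountoulakis and Przykucki \cite{FP} showed that the spectral gap, and a Cheeger constant defined by vertex partitions, are close to the minimum degree. Those invariants differ from $h^k$.

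More is known for graphs. Benjamini, Haber, Krivelevich, and Lubetzky \cite{BHKL} proved that $h^0=\delta_0$ along the process on $K_n$ while $\delta_0=o(\log n)$. They suggested that equality persists until $pn/\log n$ reaches $2/(1-\log2)$. Diskin and Geisler \cite{DG} proved a hitting time theorem for connectivity in regular graphs whose small sets expand almost perfectly, and asked about irregular hosts. Karger \cite{Ka} showed that all cuts of a graph are approximately preserved once $p$ is large compared with $\log N$ divided by the edge connectivity. His method has been extended to codes \cite{KPS, BG}, but there the sample is chosen nonuniformly and reweighted.

\medskip

We use Harris's inequality \cite{Ha}, that an increasing and a decreasing event are negatively correlated. We also use Finner's inequality \cite{Fi}. Since each arrival time belongs to a coface of only $r$ faces, it gives
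\begin{equation}\label{finner}
\PP\Bigl[\bigcap_{\sigma\in V}\mathcal E_\sigma\Bigr]\le\prod_{\sigma\in V}\PP[\mathcal E_\sigma]^{1/r}
\end{equation}
whenever $V\subseteq F$ and each $\mathcal E_\sigma$ depends only on the arrival times of the cofaces of $\sigma$. In particular
\begin{equation}\label{mindeg}
\PP[\delta_k(Y_p)>j]\le\exp\Bigl(-\frac1r\sum_{\sigma}\PP[\deg_{Y_p}\sigma\le j]\Bigr).
\end{equation}

In place of a union bound we use the following case of Markov's inequality, as is done in PAC-Bayesian arguments \cite{Mc}.

\begin{lem}\label{markov}
Let $\nu$ be a probability measure on a finite set, and let $\mathcal B$ be a random subset that contains each point with probability at most $e^{-2x}$. Then $\nu(\mathcal B)<e^{-x}$ with probability at least $1-e^{-x}$. \qed
\end{lem}

Finally we need binomial estimates that remain valid as $p\to1$.

\begin{lem}\label{binomial}
Let $t,M>0$, $p=1-e^{-t}$, $B\sim\Bin(m,p)$, and $\zeta,\eta\in(0,1)$.
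\begin{enumerate}
\item[(a)] If $m\le M$, then $\PP[B\le pm-\zeta pM]\le e^{-\zeta^3tM/10}$.
\item[(b)] If $\theta$ is small enough in terms of $\zeta$ and $k$, $m\le5\theta M$, and $p'\le2p$, then $\PP[\Bin(m,p')\ge\zeta pM]\le e^{-20rtM}$.
\item[(c)] For an integer $j\ge0$ and a real $a\ge0$,
$$\PP[B\le j+a]\le(e^t/\eta)^a\,e^{\eta pm}\,\PP[B\le j].$$
\end{enumerate}
\end{lem}

\begin{proof}
Note that $t/(1+t)\le p\le t$.

(a) Chernoff's bound gives $e^{-\zeta^2pM/2}$, which suffices if $t\le4/\zeta$. Otherwise $p\ge1/2$ and the event requires at least $\zeta M/2$ failures. This has probability at most $2^me^{-\zeta tM/2}\le e^{-\zeta tM/4}$.

(b) If $t\ge1$ and $10\theta\le\zeta$, the event is empty. If $t<1$, then $p\ge t/2$ and the probability is at most $(10e\theta/\zeta)^{\zeta pM}$.

(c) We have $\PP[B=j+b]\le\PP[B=j]\,(pme^t)^b/b!$ for integers $b\ge0$. For $b\le a$ the last factor is at most $(e^t/\eta)^a(\eta pm)^b/b!$. Now sum over $b$.
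\end{proof}

\section{Main result}\label{MR}

\begin{thm}\label{main}
For every $k\ge0$ and $0<\epsilon<1$ there is a constant $h_0$ with the following property. Let $X_n$ be finite simplicial complexes with
\begin{equation}\label{large}
\delta_k(X_n)+\frac{\log N}{D_k(X_n)}\longrightarrow\infty.
\end{equation}
Then a.a.s., for all $p\in[0,1]$ and all abelian groups $A$ with $h^k(X_n;A)\ge h_0$,
$$h^k(Y_p;A)\ge\min\bigl\{\delta_k(Y_p),\ (1-\epsilon)\,p\,h^k(X_n;A)\bigr\}.$$
\end{thm}

Condition \eqref{large} holds if $h^k(X_n;A)\to\infty$, by \eqref{upper}, and so it holds under the hypothesis of Theorem \ref{DKthm}. It also holds if $N\to\infty$ and $D_k/\delta_k$ is bounded. By \eqref{upper}, we get the exact equality $h^k(Y_p;A)=\delta_k(Y_p)$ whenever the first term of the minimum is the smaller.

\begin{cor}\label{hitting}
Suppose that $h_n=h^k(X_n;A_n)\to\infty$.
\begin{enumerate}
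\item A.a.s.\ $\widetilde H^k(Y_p;A_n)$ vanishes exactly when the last $k$-face is covered. The probability that it vanishes tends to $1$ if $\sum_\sigma(1-p)^{\deg\sigma}\to0$, and to $0$ if this sum tends to infinity.
\item If $A_n=\R/\Z$, the same holds for $\widetilde H_k(Y_p;\Z)$.
\item If $p\,\delta_k(X_n)\to\infty$, then a.a.s.
$$h^k(Y_p;A_n)=(1+o(1))\min\{\delta_k(Y_p),\,ph_n\}.$$
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the theorem, \eqref{upper}, the union bound, and \eqref{mindeg}. Part (2) follows because $\widetilde H^k(Y;\R/\Z)$ is the character group of $\widetilde H_k(Y;\Z)$. For the upper bound in (3), take a minimal cochain $\beta$ attaining $h_n$. Lemma \ref{degree} gives $p\|d\beta\|\to\infty$, so a.a.s.\ $\|d\beta\|_{Y_p}=(1+o(1))p\|d\beta\|$.
\end{proof}

Our second theorem allows the expansion of the host to be small.

\begin{thm}\label{small}
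Let $X_n$ be finite simplicial complexes, $\delta=\delta_k(X_n)$, and $0<\epsilon<1$.
\begin{enumerate}
\item[(a)] Let $h=h^k(X_n;\Z_2)>0$ and $\omega\to\infty$. If
$$p\ge(2k+3)\,\frac{2\log N+\omega}{\epsilon^2\,\delta\min\{1,h\}},$$
then a.a.s.\ $h^k(Y_p;\Z_2)\ge(1-\epsilon)ph$.
\item[(b)] There is $C'=C'(k,\epsilon)$ such that if $N\to\infty$, $0<h_1\le1$, and $p\ge C'\log N/(\delta h_1)$, then a.a.s.\ $h^k(Y_p;A)\ge(1-\epsilon)p\,h^k(X_n;A)$ for all $A$ with $h^k(X_n;A)\ge h_1$.
\end{enumerate}
\end{thm}

Since $\delta\ge\max\{1,h\}$, the denominator $\delta\min\{1,h\}$ is never smaller than the denominator $h$ in Theorem \ref{DKthm}. For $k=0$, Theorem \ref{small} follows up to constants from \cite{Ka}.

\subsection{Counting cochains}

We begin with Theorem \ref{small}(a), whose short proof contains the basic idea: in a random order of the vertices, most values of a cochain can be predicted from earlier ones. The random order is used as in the Caro--Wei bound for independent sets. Describing a cochain by a small sample and a list of errors goes back to the cocycle counting of \cite{LM, MW}.

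\begin{proof}[Proof of Theorem \ref{small}(a)]
Order the vertices uniformly at random. For $\sigma\in F$ let $v$ be the first vertex in the union of the cofaces of $\sigma$. Put $\Phi\beta(\sigma)=\beta(\sigma)$ if $v\in\sigma$, and $\Phi\beta(\sigma)=d\beta(\sigma\cup v)$ otherwise. In the second case, the other facets of $\sigma\cup v$ have an earlier first vertex than $\sigma$. Hence $\Phi$ is unitriangular, and so it is a bijection of $C^k(X;\Z_2)$.

The vertex $v$ is uniform among $\deg\sigma+k+1$ vertices. For minimal $\beta$ this gives
$$\EE\|\Phi\beta\|\le\frac{(k+1)\|\beta\|+(k+2)\|d\beta\|}{\delta}\le\frac{\|d\beta\|}{\lambda},\qquad\lambda=\frac{\delta\min\{1,h\}}{2k+3}.$$
Put $\xi=e^{-\epsilon^2p\lambda/2}\le e^{-\omega/2}/N$. By Chernoff's bound and Jensen's inequality, the probability that some minimal $\beta\neq0$ has $\|d\beta\|_{Y_p}<(1-\epsilon)p\|d\beta\|$ is at most
$$\sum_{\beta\ne0}\xi^{\EE\|\Phi\beta\|}\le\EE\sum_{\beta\ne0}\xi^{\|\Phi\beta\|}=(1+\xi)^N-1\longrightarrow0.\qedhere$$
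\end{proof}

\subsection{Guessing the support of a coboundary}

Over an infinite group we cannot count cochains. Instead we construct one random set $Q\subseteq E$ that has a fair chance of approximating any given $\supp d\beta$ from the inside. For a function $\psi$ we write $\psi(Q)=\sum_{\tau\in Q}\psi(\tau)$.

\begin{lem}\label{guess}
For $0<\theta\le1/4$ there is $C=C(k,\theta)\ge1$ with the following property. Suppose that $t>0$, $K\ge1$, and $\sum_\sigma e^{-t\deg\sigma}\le K$. Then there is a probability measure $\nu$ on the subsets of $E$ such that for every abelian group $A$, every $\beta\in C^k(X;A)$ with $S=\supp d\beta$, and every $\psi:S\to[0,\infty)$,
$$\nu\{Q\subseteq S:\psi(Q)\ge(1-\theta)\psi(S)\}\ge\exp\bigl(-4rt|S|-Ct\|[\beta]\|-CK\bigr).$$
If $\beta$ is $\theta$-stable, then $4r$ may be replaced by $\theta$.
\end{lem}

\begin{proof}
Choose an integer $s$ with $(1-\theta)^{s-1}+(2/3)^s\le\theta/(6r)$. Then choose $w_0\ge1$ large in terms of $k,\theta,s$. Let $G=(\R/\Z)^s$, and let $|\cdot|$ be the distance to $0$ in the maximum metric. Put $w(\sigma)=t\deg\sigma$, and call $\sigma$ \emph{small} if $w(\sigma)<w_0$. There are at most $Ke^{w_0}$ small faces.

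\medskip
\emph{Labels.} Give the vertices independent labels $x(v)$, uniform in $[0,1/t]$. With $b=\log_2(4r)$, put
$$x(\sigma)=\min\Bigl\{1,\min_{v\in\sigma}x(v)\Bigr\},\qquad\rho(\sigma)=\frac{x(\sigma)^b}{24r},\qquad\ell(\sigma)=s\log\frac1{\rho(\sigma)}.$$
A ball of radius $\rho(\sigma)$ in $G$ has measure at least $e^{-\ell(\sigma)}$. We have
\begin{equation}\label{logx}
\EE\log\frac1{x(\sigma)}\le\int_0^\infty\min\{1,rte^{-u}\}\,du\le\min\{rt,\,1+\log(1+rt)\}.
\end{equation}
As $t\le w(\sigma)$, it follows that $\EE\,\ell(\sigma)\le C_1\log(2+w(\sigma))$ with $C_1=C_1(k,s)$.

If $\deg\sigma\ge s$, let $v_1,\dots,v_s$ be the $s$ vertices of smallest label in the link of $\sigma$, in increasing order. Put $\tau_j=\sigma\cup v_j$ and $y(\sigma)=x(v_s)$. The sequence $\tau_1,\dots,\tau_s$ is a uniform sample of cofaces without replacement. If $\deg\sigma<s$, put $y(\sigma)=1/t$. In either case $\EE\,y(\sigma)\le s/w(\sigma)$, and all these data are independent of the labels on $\sigma$.

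We divide the faces that are not small into three types. Such a face is
\begin{itemize}
\item \emph{predicted} if $y(\sigma)\le x(\sigma)/2$, which forces $\deg\sigma\ge s$;
\item a \emph{root} if it is not predicted and $x(\sigma)<1$;
\item \emph{lost} otherwise.
\end{itemize}
A lost face has $y(\sigma)>1/2$, and a root has a vertex with label below $2y(\sigma)$. Therefore
\begin{equation}\label{types}
\PP[\sigma\text{ is lost}]\le\frac{2s}{w_0},\qquad\PP[\sigma\text{ is a root}]\le\frac{2rst}{w(\sigma)}.
\end{equation}

\medskip
\emph{The measure $\nu$.} We assign values $g(\sigma)\in G$ to the faces that are not lost, in nondecreasing order of $x(\sigma)$. Suppose that $\sigma$ is predicted. Every other facet $\sigma'$ of $\tau_j$ contains $v_j$, so $x(\sigma')\le x(\sigma)/2$. Thus $\sigma'$ is not lost, it already has a value, and $\rho(\sigma')\le\rho(\sigma)/(4r)$. Let $g_j$ be the value at $\sigma$ that would make $dg(\tau_j)=0$.

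A predicted face has \emph{default value} $g_1$ if $|g_j-g_1|\le\rho(\sigma)/2$ for all $j$. A root has default value $0$. No other face has a default value. If there is a default value, we use it with probability $1-e^{-w(\sigma)}$. In all remaining cases we choose $g(\sigma)$ uniformly from $G$. Let $\nu$ be the law of
$$Q=\{\tau\in E:\tau\text{ has no lost facet and }|dg(\tau)|>1/12\}.$$

\medskip
\emph{Tracking a cochain.} Fix $\beta$ and $\psi$. We may assume that $\beta$ is minimal, and then that $A$ is finitely generated. If $\chi_1:A\to\R/\Z$ is a Haar random character and $a\ne0$, then $\EE\cos2\pi\chi_1(a)=0$. Hence $\PP[|\chi_1(a)|<1/6]\le2/3$. Let $\chi:A\to G$ consist of $s$ independent such characters, independent of everything else. Then
\begin{equation}\label{char}
\PP[|\chi(a)|<1/6]\le(2/3)^s\qquad(a\ne0).
\end{equation}

Put $\phi=\chi\circ\beta$. We say that $g$ \emph{tracks} $\phi$ if $|g(\sigma)-\phi(\sigma)|\le\rho(\sigma)$ for every $\sigma$ that is not lost. In that case $|dg(\tau)-\chi(d\beta(\tau))|\le1/24$ for each $\tau$ with no lost facet. Hence $S\setminus S_0\subseteq Q\subseteq S$, where $S_0$ consists of the $\tau\in S$ that have a lost facet or have $|\chi(d\beta(\tau))|<1/6$. By \eqref{types} and \eqref{char}, if $w_0$ is large then
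\begin{equation}\label{loss}
\EE\,\psi(S_0)\le\theta\,\psi(S)/3.
\end{equation}

Now fix the labels and $\chi$. For a predicted face $\sigma$ put $e_j=[\tau_j:\sigma]\,d\beta(\tau_j)$. Call it \emph{disturbed} if some $e_j\ne0$. Call it \emph{misleading} if $e_j\ne0$ and $|\chi(e_j-e_1)|<1/6$ for all $j$. If $g$ has tracked $\phi$ on all earlier faces, then
\begin{equation}\label{pred}
|g_j-\phi(\sigma)+\chi(e_j)|\le\rho(\sigma)/4\qquad(1\le j\le s).
\end{equation}
Given any such history, the probability that $|g(\sigma)-\phi(\sigma)|\le\rho(\sigma)$ is bounded below as follows.
\begin{itemize}
\item If $\sigma$ is small, it is at least $e^{-\ell(\sigma)}$.
\item If $\sigma$ is a root with $\beta(\sigma)=0$, or is predicted and not disturbed, then a default value exists and is within $\rho(\sigma)$ of $\phi(\sigma)$. The probability is at least $1-e^{-w(\sigma)}$.
\item If $\sigma$ is disturbed but not misleading, it is at least $(1-e^{-w(\sigma)})e^{-\ell(\sigma)}$. This is clear if there is no default value. If there is one, \eqref{pred} gives $|\chi(e_j-e_1)|\le\rho(\sigma)<1/6$ for all $j$. So some $e_j$ is zero, and $|g_1-\phi(\sigma)|\le3\rho(\sigma)/4$.
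\item If $\sigma$ is misleading, or is a root in $\supp\beta$, it is at least $e^{-w(\sigma)-\ell(\sigma)}$.
\end{itemize}
The product of $1-e^{-w(\sigma)}$ over the faces that are not small is at least $e^{-2K}$. So $g$ tracks $\phi$ with conditional probability at least $e^{-2K-\Gamma}$, where
$$\Gamma=\sum_{\text{small}}\ell(\sigma)+\sum_{\text{roots in }\supp\beta}\bigl(w(\sigma)+\ell(\sigma)\bigr)+\sum_{\text{disturbed}}\ell(\sigma)+\sum_{\text{misleading}}w(\sigma).$$

\medskip
\emph{The expectation of $\Gamma$.} The first sum has expectation $O(K)$, with constants depending on $k$ and $\theta$. By \eqref{logx} and \eqref{types}, each face of $\supp\beta$ contributes to the expectation of the second sum at most
$$\frac{2rst}{w(\sigma)}\bigl(w(\sigma)+s\log(24r)\bigr)+sbrt=O(t).$$

Let $f(\sigma)$ be the fraction of cofaces of $\sigma$ that lie in $S$, so that $\sum_\sigma f(\sigma)w(\sigma)=rt|S|$. The event that some $\tau_j$ lies in $S$ has probability at most $sf(\sigma)$ and is independent of $\ell(\sigma)$. We may assume that $sC_1\log(2+w)\le\theta w/(6r)$ for $w\ge w_0$. Then the third sum has expectation at most $\theta t|S|/6$.

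A misleading face has $\tau_1\in S$, so the fourth sum has expectation at most $rt|S|$. Suppose that $\beta$ is $\theta$-stable, and condition on $\tau_1\in S$. Then $e_1=\dots=e_s$ with probability at most $(1-\theta)^{s-1}$. If the $e_j$ are not all equal, \eqref{char} shows that $\sigma$ is misleading with probability at most $(2/3)^s$. So in the stable case the fourth sum has expectation at most $\theta t|S|/6$.

By \eqref{loss} and Markov's inequality, with probability at least $1/3$ we have both $\psi(S_0)\le\theta\psi(S)$ and $\Gamma\le3\,\EE\Gamma$. The measure in the statement is therefore at least $\frac13e^{-2K-3\EE\Gamma}$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(b)]
Apply Lemma \ref{guess} with $\theta=\epsilon/4$, $t=\log N/\delta$, and $K=1$. Let $\beta\ne0$ be minimal, with $h^k(X;A)\ge h_1$, and put $m=\|d\beta\|$. Lemma \ref{degree} gives $m\ge\delta h_1/2$. So the sets $Q\subseteq\supp d\beta$ with $|Q|\ge(1-\theta)m$ have measure at least $e^{-C_2tm/h_1}$, for some $C_2=C_2(k,\epsilon)\ge4$.

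Take $C'=16C_2/\epsilon^2$. By Chernoff's bound and Lemma \ref{markov}, for each integer $m\ge\delta h_1/2$,
$$\nu\{Q:|Q|\le m,\ |Q\cap Y_p|\le p|Q|-\epsilon pm/2\}<e^{-C_2tm/h_1}$$
except with probability $e^{-4tm/h_1}$. These exceptional probabilities sum to at most $(1+\delta)/N^2$, which tends to $0$ because $\delta\le N$. Outside the exceptional events, every $\beta$ as above has a set $Q\subseteq\supp d\beta$ with $|Q\cap Y_p|\ge(1-\epsilon)pm$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{guess} will show that a counterexample must consist almost entirely of faces whose degree in $Y_p$ is close to the minimum. We then remove one such face to get a smaller counterexample. This last step follows the treatment of small sets in \cite{BHKL}.

\medskip
\emph{Constants.} Put $c=(\epsilon/4)^3/10$ and $\kappa=c/(128r^2)$. Choose $\eta\in(0,1)$ with $\eta(6+\log(1/\eta))\le c/2$, and put $\zeta=\kappa\eta/(r+3)$. Choose $\theta\le\zeta^3/60$ small enough for Lemma \ref{binomial}(b). Let $C=C(k,\theta)$ be as in Lemma \ref{guess}, and set
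$$h_0=2C/\theta.$$
By \eqref{upper} we may assume that $\delta\ge h_0\ge1/\eta$. We use two more parameters, $K\ge1$ and $W\ge4CK/\theta$. We will show that the probability of failure tends to $0$ when first $n\to\infty$, then $W\to\infty$, and then $K\to\infty$.

\medskip
\emph{Time intervals.} Let $t_0$ be the least $t$ such that $\sum_\sigma e^{-t\deg\sigma}\le K$ and $t\delta\ge1/K$. One of these is an equality at $t_0$. So by \eqref{mindeg} or the union bound, $\delta_k(Y(t_0))=0$ except with probability $e^{-K/r}+1/K$. There is then nothing to prove before time $t_0$. The case $p=1$ is trivial.

Put $t_i=(1+\eta)^it_0$ and $W_i=\max\{W,t_i\delta\}$. Since $t_i\delta\ge(1+\eta)^i/K$, for fixed $K$ and $c'>0$ we have
\begin{equation}\label{summable}
\sum_{i\ge0}(K+i)e^{-c'W_i}\longrightarrow0\qquad\text{as }W\to\infty,
\end{equation}
uniformly in $X$. When considering the $i$th interval we write
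$$t=t_i,\quad p=1-e^{-t},\quad w(\sigma)=t\deg\sigma,\quad Y^-=Y(t_i),\quad Y^+=Y(t_{i+1}).$$
A face belongs to $Y^+$ with probability at most $(1+\eta)p\le2p$.

Let $j_i$ be the least integer $j\ge0$ with $\sum_\sigma\PP[\deg_{Y^+}\sigma\le j]>K+i$, or $j_i=\infty$ if there is none. Then $j_i\ge1$, and the numbers $q_\sigma=\PP[\deg_{Y^+}\sigma<j_i]$ satisfy $\sum_\sigma q_\sigma\le K+i$. Put
$$\mu_i=\min\{j_i,\ (1-\epsilon/2)p\delta\}.$$
Call $\sigma$ \emph{low} if $\deg_{Y^-}\sigma\le\mu_i+\eta p\deg\sigma$. Let $L$ be the set of low faces, and $\pi_\sigma=\PP[\sigma\in L]$.

As $\eta\le\epsilon/4$, Lemma \ref{binomial}(a) gives
\begin{equation}\label{low1}
\pi_\sigma\le e^{-cw(\sigma)}.
\end{equation}
Given $Y^-$, no further coface of $\sigma$ arrives by time $t_{i+1}$ with probability at least $e^{-\eta w(\sigma)}$. Hence $\PP[\deg_{Y^-}\sigma<j_i]\le e^{\eta w(\sigma)}q_\sigma$. Apply Lemma \ref{binomial}(c) with $j=j_i-1$ and $a=1+\eta p\deg\sigma$, and use $t\le\eta w(\sigma)$. This gives
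$$e^t\pi_\sigma\le\eta^{-1}e^{\eta(5+\log(1/\eta))w(\sigma)}q_\sigma,$$
which is also true when $j_i=\infty$. Multiplying by $e^t\pi_\sigma\le e^{(\eta-c)w(\sigma)}$, we get
\begin{equation}\label{low2}
(e^t\pi_\sigma)^2\le\eta^{-1}q_\sigma e^{-cw(\sigma)/2}.
\end{equation}

\medskip
\emph{Five properties of the process.} We first require, for every $i$:
\begin{enumerate}
\item[(P1)] $\delta_k(Y^+)\le j_i$.
\item[(P2)] No $(k+1)$-face of $Y^+$ has two low facets, or two facets with $w(\sigma)<W$.
\end{enumerate}
By \eqref{mindeg}, (P1) fails for some $i$ with probability at most $\sum_ie^{-(K+i)/r}$.

For (P2), there are at most $Ke^W$ faces with $w(\sigma)<W$, and there are none unless $t_i<W/\delta$. So pairs of such faces contribute at most
$$\sum_{i:\,t_i<W/\delta}2t_i(Ke^W)^2\le\frac{4W(Ke^W)^2}{\eta\delta}$$
to the probability of failure. If the sum is not empty, then $\log(N/K)/D_k(X)\le t_0<W$. In that case $\delta$ is large by \eqref{large}, so this contribution tends to $0$ with $n$.

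Any other pair $\sigma,\sigma'$ with a common coface $\tau$ has $w(\sigma)+w(\sigma')\ge W_i$. Given the arrival time of $\tau$, the events $\sigma\in L$ and $\sigma'\in L$ are independent, with probabilities at most $e^t\pi_\sigma$ and $e^t\pi_{\sigma'}$. By \eqref{low2}, the probability that both occur and $\tau\in Y^+$ is at most
$$\frac t\eta\,e^{-cW_i/8}\bigl(q_\sigma e^{-cw(\sigma)/8}+q_{\sigma'}e^{-cw(\sigma')/8}\bigr).$$
Each $\sigma$ lies in at most $r\deg\sigma$ pairs, and $we^{-cw/8}\le8/c$. The total is thus at most $\frac{8r}{c\eta}(K+i)e^{-cW_i/8}$, and \eqref{summable} applies.

Next let $\nu$ be the measure of Lemma \ref{guess} for $t$ and $K$. Let $\nu'$ be the law of the subset of $F$ that contains each $\sigma$ independently with probability $1/(1+e^{w(\sigma)})$. Then
\begin{equation}\label{nuprime}
\nu'(\{U\})\ge e^{-t\vol U-K}\qquad(U\subseteq F).
\end{equation}
Write $n_U(\tau)$ for the number of facets of $\tau$ in $U$, and put
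$$Z(Q,Q',U)=\{\tau\in E:1_{Q'}(\tau)+n_U(\tau)>1_Q(\tau)\}.$$
For every $i$ and every integer $z\ge W_i/2$, with $M=z/t$, we require:
\begin{enumerate}
\item[(P3)] The sets $Q$ with $|Q|\le M$ and $|Q\cap Y^-|\le p|Q|-\zeta pM$ have $\nu$-measure less than $e^{-3\theta z}$.
\item[(P4)] The triples for which $Z=Z(Q,Q',U)$ satisfies $|Z|\le5\theta M$ and $|Z\cap Y^+|\ge\zeta pM$ have $(\nu\times\nu\times\nu')$-measure less than $e^{-10rz}$.
\item[(P5)] Call $Q$ \emph{exceptional} if $|Q|\le\kappa M$ and there are distinct $\tau_1,\dots,\tau_l\in Q\cap Y^+$ with distinct low facets $\sigma_j\subset\tau_j$ such that $\sum_j\deg\sigma_j\ge M/4$. The exceptional sets have $\nu$-measure less than $e^{-cz/(16r)}$.
\end{enumerate}
For (P3) and (P4), combine Lemma \ref{binomial}(a) and (b) with Lemma \ref{markov}. For (P5), fix $Q$ with $|Q|\le\kappa M$. There are at most $\binom{|Q|}{l}r^l$ choices of $l$ pairs $(\sigma_j,\tau_j)$. Being low is increasing in the arrival times, and belonging to $Y^+$ is decreasing. By Harris's inequality, \eqref{finner}, and \eqref{low1}, each choice occurs with probability at most $(2p)^le^{-cz/(4r)}$. So $Q$ is exceptional with probability at most
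$$(1+2rp)^{|Q|}e^{-cz/(4r)}\le e^{2r\kappa z-cz/(4r)}\le e^{-cz/(8r)},$$
and Lemma \ref{markov} applies again. Each of (P3)--(P5) thus fails with probability exponentially small in $z$, and we sum over $z$ and $i$ using \eqref{summable}.

\medskip
The rest of the proof is deterministic. Assume (P1)--(P5). Let $Y=Y(u)$ with $t_i\le u\le t_{i+1}$, let $h=h^k(X;A)\ge h_0$, and put
$$\mu=\min\{\delta_k(Y),\ (1-\epsilon)(1-e^{-u})h\}.$$
Then $\mu\le(1-\epsilon/2)ph$. Also $\mu\le\mu_i$, by (P1) and $h\le\delta$. Suppose for a contradiction that some $\beta$ satisfies
\begin{equation}\label{counter}
\|d\beta\|_Y<\mu\|[\beta]\|.
\end{equation}
Then $\mu>0$. Choose such a $\beta$ with $\|d\beta\|_Y$ as small as possible, and take it to be minimal in its class. Put $S=\supp d\beta$.

\medskip
\emph{Step 1: $S$ is large.} By Lemma \ref{degree}, every $\sigma\in\supp\beta$ has $w(\sigma)\le2t|S|$. If $t|S|<W/2$, then by (P2) no two faces of $\supp\beta$ have a common coface in $Y$. In that case $\|d\beta\|_Y=\sum_{\sigma\in\supp\beta}\deg_Y\sigma\ge\mu\|\beta\|$, contrary to \eqref{counter}. Hence $t|S|\ge W/2$, and also $t|S|\ge t\delta/2$.

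Put $z=\lceil t|S|\rceil\ge W_i/2$ and $M=z/t$, so that $3M/4\le|S|\le M$. By the choice of $h_0$ and $W$, every $\gamma\in C^k(X;A)$ with $\|d\gamma\|\le M$ satisfies
\begin{equation}\label{overhead}
Ct\|[\gamma]\|+CK\le\theta z.
\end{equation}

\medskip
\emph{Step 2: $S$ comes mostly from low faces.} Take $\beta'$ and $U$ from Lemma \ref{greedy}, and put $S'=\supp d\beta'$. Then $|S'|\le|S|$ and $\vol U\le2|S|$.

By Lemma \ref{guess} and \eqref{overhead}, the sets $Q\subseteq S$ with $|Q|\ge(1-\theta)|S|$ have measure at least $e^{-(4r+\theta)z}$. Since $\beta'$ is stable, the sets $Q'\subseteq S'$ with $|Q'|\ge(1-\theta)|S'|$ have measure at least $e^{-2\theta z}$. Discard those counted in (P3). As $\theta z\ge1$, the remaining ones have measure at least $e^{-3\theta z}$, and each satisfies
$$|Q'\cap Y|\ge p|S'|-2\zeta pM.$$
Together with \eqref{nuprime}, this gives a family of triples $(Q,Q',U)$ of measure at least $e^{-(4r+2+5\theta)z}\ge e^{-10rz}$.

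For each of these triples we have $1_{S'}+n_U\ge1_S\ge1_Q$, and $1_{S'}+n_U>1_Q$ on $Z=Z(Q,Q',U)$. Therefore
$$|Z|\le|S'|+\vol U-|Q|\le2\theta\vol U+\theta|S|\le5\theta M.$$
By (P4), one of the triples has $|Z\cap Y|<\zeta pM$. Summing the inequality $1_Q\ge1_{Q'}+n_U-(r+1)1_Z$ over the $(k+1)$-faces of $Y$ gives
$$\|d\beta\|_Y\ge|Q\cap Y|\ge p|S'|+\sum_{\sigma\in U}\deg_Y\sigma-(r+3)\zeta pM.$$
On the other hand $\|[\beta]\|\le|U|+|S'|/h$, so \eqref{counter} gives
$$\|d\beta\|_Y<\mu|U|+(1-\epsilon/2)p|S'|.$$
Comparing the two bounds,
$$\frac\epsilon2\,p|S'|+\sum_{\sigma\in U}(\deg_Y\sigma-\mu)<(r+3)\zeta pM=\kappa\eta pM.$$
Every term of the sum is nonnegative, and the term of a face that is not low is at least $\eta p\deg\sigma$. We conclude that
\begin{equation}\label{mostlylow}
|S'|+\vol(U\setminus L)\le\kappa M.
\end{equation}

\medskip
\emph{Step 3: a low face can be removed.} Let $\gamma$ agree with $\beta-\beta'$ on $L$ and vanish elsewhere. Put $V=\supp\gamma$, $\beta''=\beta-\gamma$, and $S''=\supp d\beta''$. Since $\beta''-\beta'$ is supported in $U\setminus L$, \eqref{mostlylow} gives $|S''|\le\kappa M$. Hence $\vol V\ge|S|-|S''|\ge M/2$.

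Suppose that every $\sigma\in V$ has a coface $\tau_\sigma\in S''\cap Y$. These cofaces are distinct by (P2). Apply Lemma \ref{guess} to $\beta''$, with $\psi(\tau_\sigma)=\deg\sigma$ and $\psi=0$ elsewhere. It gives a family of sets $Q\subseteq S''$ with $\psi(Q)\ge M/4$, of measure at least $e^{-(4r\kappa+\theta)z}\ge e^{-cz/(16r)}$. All of these sets are exceptional, contrary to (P5).

So there is a face $\sigma\in V$ such that $d\beta''$ vanishes on every coface $\tau$ of $\sigma$ in $Y$. By (P2), $\sigma$ is the only low facet of such a $\tau$, so $d\beta(\tau)=[\tau:\sigma]\gamma(\sigma)\ne0$. Let $\tilde\beta$ be obtained from $\beta$ by subtracting $\gamma(\sigma)$ at $\sigma$. Then
$$\|d\tilde\beta\|_Y=\|d\beta\|_Y-\deg_Y\sigma<\mu(\|[\beta]\|-1)\le\mu\|[\tilde\beta]\|.$$
Thus $\tilde\beta$ satisfies \eqref{counter}, and $\|d\tilde\beta\|_Y<\|d\beta\|_Y$. This contradicts the choice of $\beta$ and completes the proof. \qed

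\section{Examples}\label{EX}

\subsection{The Simplex}

Let $\Delta_n$ be the simplex on $n$ vertices. Meshulam and Wallach \cite[Proposition 3.1]{MW} showed that $h^k(\Delta_n;A)\ge n/(k+2)$ for every abelian group $A$. So Corollary \ref{hitting} recovers the hitting time theorem of \cite{LP, NP}. We can also follow the expansion beyond that time. Put
$$c_k=\frac{(k+1)(k+2)}{k+1-\log(k+2)}.$$

\begin{cor}\label{simplex}
Let $X_n=\Delta_n$ and fix $0<\gamma<1$.
\begin{enumerate}
\item A.a.s.\ $h^k(Y_p;A)=\delta_k(Y_p)$ for all $p\le(c_k-\gamma)\log n/n$ and all $A$.
\item If $p=p(n)\ge(c_k+\gamma)\log n/n$, then a.a.s.\ $h^k(Y_p;A)=(1+o(1))\,pn/(k+2)$, uniformly in $A$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $J(\alpha)=1-\alpha+\alpha\log\alpha$, so that $c_kJ(1/r)=k+1$. For fixed $b>0$ and $0<\alpha<1$, and $p=b\log n/n$, a face has degree at most $\alpha pn$ with probability $n^{-bJ(\alpha)+o(1)}$. Choose $\alpha<1/r$ with $(c_k-\gamma)J(\alpha)<k+1$. By \eqref{mindeg}, a.a.s.\ $\delta_k(Y_p)\le\alpha pn$ for each fixed $b\le c_k-\gamma$, and $\delta_k(Y_p)=0$ for $b=1/2$. Apply this on a fine finite grid of values of $b$ and use monotonicity. For some $\epsilon>0$ we get a.a.s.\ $\delta_k(Y_p)\le(1-\epsilon)pn/r$ throughout the range in (1). Now (1) follows from Theorem \ref{main} and \eqref{upper}.

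In (2), a face has degree below $pn/r$ with probability at most $e^{-(1+o(1))pnJ(1/r)}$. So a.a.s.\ there is no such face, and Theorem \ref{main} gives the lower bound. For the upper bound, divide the vertices into $r$ nearly equal parts. This defines a simplicial map to $\Delta_r$. Let $\beta$ be the pullback of a nonzero cochain supported on one facet. For every $A$, the support $S$ of $d\beta$ is the set of $(k+1)$-faces meeting all the parts. A $k$-face lies in at most $\lceil n/r\rceil$ of these, so $\|[\beta]\|\ge|S|/\lceil n/r\rceil$. Finally, a.a.s.\ $|S\cap Y_p|=(1+o(1))p|S|$.
\end{proof}

\begin{rem}
We have $c_0=2/(1-\log2)$, so the case $k=0$ confirms the prediction in the concluding remarks of \cite{BHKL}.
\end{rem}

\subsection{The Cross-polytope}

The $n$-dimensional cross-polytope has $2^{k+1}\binom n{k+1}$ faces of dimension $k$, each of degree $2(n-k-1)$. Its expansion over $\Z_2$ is at least $2(n-k-1)/(k+2)$ \cite{DK}. Corollary \ref{hitting} gives the following.

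\begin{cor}
In the cross-polytope, a.a.s.\ $\widetilde H^k(Y_p;\Z_2)$ vanishes exactly when the last $k$-face is covered. The sharp threshold is $p=(k+1)\log n/(2n)$.
\end{cor}

\subsection{The Complete Multipartite Complex}

Let $\Lambda_{n,k}$ be the join of $k+2$ sets $V_0,\dots,V_{k+1}$ of $n$ vertices each. A linear bound on its expansion over $\Z_2$ is given in \cite{DK}. The usual averaging argument of \cite{MW, Gr} works over every group.

\begin{prop}
For every $A$ we have $h^k(\Lambda_{n,k};A)\ge n/2^{k+2}$.
\end{prop}

\begin{proof}
View $f=d\beta$ as a function on $\prod_iV_i$. It is a sum of functions, each independent of one coordinate. Choose a random point $y$ of the product, and let $P_i$ be the operator that substitutes $y_i$ for the $i$th coordinate. Then $\prod_i(1-P_i)f=0$, so $f=\sum_iP_i\prod_{j<i}(1-P_j)f$. The $i$th term is independent of the $i$th coordinate, and its support has expected size at most $2^i\|f\|$. So it is the coboundary of a cochain of expected norm at most $2^i\|f\|/n$. Since $\Lambda_{n,k}$ is $k$-connected, the sum of these cochains differs from $\beta$ by a coboundary.
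\end{proof}

\begin{cor}
In $\Lambda_{n,k}$, a.a.s.\ $\widetilde H_k(Y_p;\Z)$ vanishes exactly when the last $k$-face is covered. The sharp threshold is $p=(k+1)\log n/n$.
\end{cor}

\subsection{Pendant Cliques}\label{pendant}

Let $a$ be a positive integer or the reciprocal of one, with $an$ an integer and $n$ large. Take a \emph{core} clique on $n^3$ vertices and $n$ further cliques on $n$ vertices each. Join each of these to the core by $an$ edges, spread as evenly as possible over its vertices. Use each core vertex at most once, and call the resulting graph $G$.

We claim that $h^0(G;\Z_2)=a$. Let $B$ be a vertex set containing $m\le n^3/2$ core vertices. If $B$ has $j$ vertices in a pendant clique, they send at least $aj$ edges to the core or to the rest of that clique. In total at most $m$ of these edges end in $B$. At least $n^3m/2$ core edges leave $B$. So at least $a|B|$ edges leave $B$, with equality when $B$ is a pendant clique.

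For $a=\lceil\log^2n\rceil$, Theorem \ref{DKthm} needs $p$ of order $1/\log n$. Our theorems apply down to the true threshold, which has order $\log n/n$.

Now fix $a$ and $b$, and let $p=b\log n/n$. A pendant clique keeps fewer than $(1-\epsilon)pan$ of its edges to the core with probability $n^{-abJ(1-\epsilon)+o(1)}$, and $J(1-\epsilon)\le\epsilon^2$. These $n$ events are independent. So if $ab\epsilon^2<1$, then a.a.s.\ $h^0(Y_p;\Z_2)<(1-\epsilon)pa$.

For $a\le1$ this shows that Theorem \ref{small}(a) is sharp up to an absolute constant. For $b=3$ we have a.a.s.\ $\delta_0(Y_p)\ge1>pa$, so the conclusion of Theorem \ref{main} fails when $a<1/(3\epsilon^2)$. Thus $h_0$ must grow at least like $\epsilon^{-2}$ when $k=0$.

\section{Concluding Remarks}

\begin{enumerate}

\item Theorem \ref{DKthm} is valid for all regular CW complexes, while Theorems \ref{main} and \ref{small} are not. Replace each edge of a perfect matching in $K_n$ by $n^2$ parallel edges. The expansion is at least $n/2$. At $p=n^{-3/2}$ the random subgraph a.a.s.\ has large minimum degree and is disconnected.

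The restriction to $\Z_2$ can still be removed in this generality.

\begin{prop}
Let $X_n$ be finite regular CW complexes with $N\to\infty$, let $h_1>0$, and let $p\ge C\log N/h_1$ with $C=C(\epsilon)$ large. Then a.a.s.\ $h^k(Y_p;A)\ge(1-\epsilon)p\,h^k(X_n;A)$ for all $A$ with $h^k(X_n;A)\ge h_1$.
\end{prop}

\begin{proof}
Choose $s$ with $(2/3)^s\le\epsilon/2$, and let $\beta$ be minimal with $\|\beta\|=m\ge1$. By \eqref{char} there is a homomorphism $\chi$, from the group generated by the values of $\beta$ to $(\R/\Z)^s$, with $|\chi(d\beta(\tau))|\ge1/6$ on at least $(1-\epsilon/2)\|d\beta\|$ cells. Round $\chi\circ\beta$ to the nearest multiples of $1/(12N)$ to get a cochain $g$. Then $Q=\{\tau:|dg(\tau)|>1/12\}$ contains those cells and lies in $\supp d\beta$. At most $(N(12N)^s)^m$ sets $Q$ arise in this way. Each has $|Q\cap Y_p|<(1-\epsilon/2)p|Q|$ with probability at most $e^{-\epsilon^2ph_1m/16}$. Now take a union bound.
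\end{proof}

\begin{question}
Does Theorem \ref{main} hold for cubical complexes?
\end{question}

\item We have not optimized $h_0$, and we do not know whether $h_0=O_k(\epsilon^{-2})$ suffices. The hitting time statement alone needs only $h^k\ge h_0(k,1/2)$ and \eqref{large}. Diskin and Geisler \cite{DG} give regular graphs of expansion at least $1/10$ for which it fails. Their positive result covers the hypercube, whose expansion is too small for our theorem.

\begin{question}
Under \eqref{large}, what is the least constant lower bound on $h^k(X_n;A)$ that forces cohomology to vanish when the last $k$-face is covered?
\end{question}

\item We have measured cochains by the size of their support. Over $\Z$ and $\R$ one can also use the $L^1$ norm, as suggested in \cite{DK}. Our argument does not address that norm.

\end{enumerate}

\end{document}
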